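\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}

\title{A sharp Trudinger-Moser type inequality\\
for finite dimensional spaces of functions in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Ruf proved that the critical Trudinger-Moser integral is bounded on
the unit ball of $H_0^{1,n}(\Omega)$ by a constant independent of
$\Omega\subseteq\R^n$. We show that the supremum may be moved under the
integral sign, with no loss in the exponent, if it is taken over the unit
ball of a subspace of dimension $N$. The integral is then at most
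$C_nN^{n/2}$, and this rate is optimal in every domain. We prove the
corresponding statement for the inequality with exact growth, for Moser's
inequality, and for the Adams inequalities of every order $0<s<n$. In
particular, $\int_{\R^2}(e^{4\pi\sum u_j^2}-1)dx\le CN$ for every
orthonormal system $u_1,\dots,u_N$ in $H^1(\R^2)$. The proof counts the
places and scales at which the elements of a subspace can blow up.
\end{abstract}

\section{Introduction}

For an open set $\Omega\subseteq\R^n$, $n\ge2$, we denote by
$H^{1,n}_0(\Omega)$ the closure of $C_0^\infty(\Omega)$ for the norm
$\|u\|_{H^{1,n}}=(\|\nabla u\|_n^n+\|u\|_n^n)^{1/n}$. All functions are
real. We write $\omega$ for the area of the unit sphere and put
$\alpha_n=n\omega^{1/(n-1)}$. Moser's sharp form \cite{M} of Trudinger's
inequality reads
\begin{equation}\label{moser}
\int_\Omega e^{\alpha_n|u|^{\frac n{n-1}}}dx\le C|\Omega|
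\qquad\text{for } u\in H_0^{1,n}(\Omega),\ \|\nabla u\|_n\le1 .
\end{equation}
On domains of infinite measure one uses the full norm and the truncated
exponential
$$\Phi_p(t)=\sum_{j\in\mathbb N,\ j\ge p-1}\frac{t^j}{j!}.$$
The following result is due to Ruf \cite{R} for $n=2$ and to Li and Ruf
\cite{LR} for $n\ge3$.

\begin{thmA}
There is a constant $d$, depending only on $n$, such that for every $\Omega$
$$\sup_{u\in H_0^{1,n}(\Omega),\ \|u\|_{H^{1,n}}\le1}\
\int_\Omega\Phi_n(\alpha_n|u|^{\frac n{n-1}})dx\le d .$$
The exponent $\alpha_n$ cannot be increased, and for $\Omega=\R^n$ the
supremum is attained.
\end{thmA}

This inequality was later strengthened by Ibrahim, Masmoudi and Nakanishi
\cite{IMN} for $n=2$ and by Masmoudi and Sani \cite{MS} for $n\ge3$. Their
inequality with exact growth also contains that of Adachi and Tanaka
\cite{AT}.

\begin{thmB}
If $u\in H^{1,n}(\R^n)$ and $\|\nabla u\|_n\le1$, then
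$$\int_{\R^n}\frac{\Phi_n(\alpha_n|u|^{\frac n{n-1}})}
{1+|u|^{\frac n{n-1}}}dx\le C\|u\|_n^n .$$
\end{thmB}

Versions of (\ref{moser}), Theorem A and Theorem B for derivatives of other
orders are proved in \cite{A}, \cite{FM} and \cite{Q}, and a singular weight
is included in \cite{AY}. For recent work on extremal functions in the plane
see \cite{CJLZ}, \cite{CZZ}.

All these results estimate one function at a time. In the Hilbert case there
are also estimates for systems. If $u_1,\dots,u_N$ are orthonormal in
$H^1(\R^2)$, Lieb \cite{Lb} proved that $\int(\sum u_j^2)^kdx\le C_kN$ for
every $k\ge1$. The constants of Ilyin, Kostianko and Zelik \cite{IKZ} give
exponential integrability below the exponent $4\pi$. The closest earlier work
is that of Arora, Nam and Nguyen \cite{ANN}, who proved Moser-Trudinger
inequalities for orthonormal systems which are asymptotically sharp as
$N\to\infty$. To our knowledge, a bound linear in $N$ at the critical
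exponent has not been obtained, nor any analogue in $H^{1,n}$ for $n\ge3$.

Observe that $\sum u_j(x)^2$ is the supremum of $u(x)^2$ over the unit ball
of the span of the $u_j$. This makes sense in every dimension, and we set
$$S_N(\Omega)=\sup_{\substack{X\subset H_0^{1,n}(\Omega)\\ \dim X\le N}}\
\int_\Omega\ \sup_{u\in X,\ \|u\|_{H^{1,n}}\le1}
\Phi_n(\alpha_n|u(x)|^{\frac n{n-1}})\,dx .$$
Here $X$ is a linear subspace, and point values are defined by fixing
representatives of a basis. Thus a different function may be chosen at each
point $x$. Our first result is the following.

\begin{thm}\label{t1}
There is a constant $C_n$ such that, for every nonempty open set
$\Omega\subseteq\R^n$ and every $N\ge1$,
$$c_\Omega N^{n/2}\le S_N(\Omega)\le C_nN^{n/2},$$
where $c_\Omega>0$ does not depend on $N$.
\end{thm}

The inequality of Theorem A is the case $N=1$. Applying that case to a net in
the unit sphere of $X$ would lose the critical exponent and give a constant
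exponential in $N$.

Theorem B and (\ref{moser}) can be strengthened in the same way, in every
order. Let
$$0<s<n,\qquad p=\frac ns,\qquad q=\frac p{p-1},\qquad m=\max\{p,2\},
\qquad\Phi=\Phi_p .$$
Let $\D$ be $(-\Delta)^{s/2}$ or, if $s$ is an odd integer, possibly
$\nabla(-\Delta)^{(s-1)/2}$. It acts on the Bessel potential space
$H^{s,p}(\R^n)$. Its fundamental solution has modulus $\kappa|y|^{s-n}$ for a
constant $\kappa>0$, and the Adams exponent is
$$\beta=\frac n{\omega\kappa^q}.$$
For $\D=\nabla$ we have $\kappa=1/\omega$ and $\beta=\alpha_n$.

\begin{thm}\label{t2}
Let $X\subset H^{s,p}(\R^n)$ be a subspace of dimension $N\ge1$. With a
constant $C$ depending only on $n$ and $\D$, we have
\begin{equation}\label{exact}
\int_{\R^n}\ \sup_{u\in X,\ \|\D u\|_p=1}\
\frac{\Phi(\beta|u(x)|^q)}{(1+|u(x)|^q)\,\|u\|_p^p}\,dx\le CN^{m/2}
\end{equation}
and
\begin{equation}\label{full}
\int_{\R^n}\ \sup_{u\in X,\ \|\D u\|_p^p+\|u\|_p^p\le1}
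\Phi(\beta|u(x)|^q)\,dx\le CN^{m/2}.
\end{equation}
The rate $N^{m/2}$ is optimal in both inequalities. Moreover:

a) If $X$ lies in the closure of $C_0^\infty(\Omega)$ and $|\Omega|<\infty$,
then
\begin{equation}\label{bounded}
\int_\Omega\ \sup_{u\in X,\ \|\D u\|_p\le1}e^{\beta|u(x)|^q}dx
\le C|\Omega|N^{m/2}.
\end{equation}

b) If $X\subset C_0^\infty(\R^n)$, $0<\delta<n$, and $\mu$ is a Borel measure
with $\mu(B_r(x))\le r^\delta$ for all $x$ and $r$, then (\ref{full}) holds
with $\frac\delta n\beta$ and $d\mu$ in place of $\beta$ and $dx$. The
constant then depends also on $\delta$.
\end{thm}

The exponent $\beta$, and the power $q$ in the denominator of (\ref{exact}),
are optimal already for $N=1$; see \cite{A}, \cite{FM}, \cite{Q}. For $p=2$
we obtain the critical inequalities for orthonormal systems.

\begin{cor}\label{c1}
Let $\beta=n(2\pi)^n/\omega$ and $A=1+(-\Delta)^{n/2}$. If $u_1,\dots,u_N$
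are orthonormal for the quadratic form of $A$, then
\begin{equation}\label{orth}
\int_{\R^n}\big(e^{\beta\sum_ju_j^2}-1\big)dx\le CN .
\end{equation}
If $\Omega\subset\R^2$ has finite measure and
$u_1,\dots,u_N\in H^1_0(\Omega)$ have orthonormal gradients, then
$\int_\Omega e^{4\pi\sum_ju_j^2}dx\le C|\Omega|N$. Finally, for every
bounded, compactly supported $V\ge0$,
\begin{equation}\label{trace}
\operatorname{Tr}\big(A^{-1/2}VA^{-1/2}-C\big)_+\le
\iint\Big(\frac{V(x)}{1+|\xi|^n}-1\Big)_+\frac{dx\,d\xi}{(2\pi)^n}.
\end{equation}
The constants $C$ depend only on $n$.
\end{cor}

We do not determine the best constants, and we leave open whether
$S_N(\R^n)$ is attained for $N\ge2$.

\medskip
Symmetrization does not preserve linear spaces, so the proof takes another
route. It does not use Theorems A and B. Suppose that $u\in X$ is large at a
point. Then a multiple of $u$ is close to a truncated logarithm, and
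therefore $(-\Delta)^{n/2}$ of this multiple is a measure of bounded mass
plus a controlled error. We attach to it the cube at which the blow-up stops.
This is done in section 3, with the tools of section 2. In section 4 we show
that an $N$-dimensional space has few such cubes, which leads to the
following covering statement.

\begin{pro}\label{p1}
There are constants $t_0\ge1$ and $C$, depending only on $n$ and $\D$, with
the following property. For every subspace $X\subset C_0^\infty(\R^n)$ of
dimension $N$ there are families of cubes $\mathcal M_2,\mathcal M_3,\dots$
with
$$\#\mathcal M_i\le Ci^{6m}N^{m/2}$$
such that, whenever $u\in X$, $\|\D u\|_p=1$, $t:=\beta|u(x)|^q\ge t_0$, and
\begin{equation}\label{L}
L^n=t\|u\|_p^p\qquad\text{or}\qquad L^n=|\{u\ne0\}|,
\end{equation}
there are $i\ge2$ and $Q\in\mathcal M_i$ with $x\in Q$ and
$e^tL^{-n}\le Ce^{-ni}|Q|^{-1}$.
\end{pro}

The upper bounds follow by summing over the cubes. In section 5 we construct
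spaces which give the lower bound of Theorem \ref{t1}, and in the last
section spaces which show the optimality in Theorem \ref{t2}.

\section{The local coefficients}

Unless stated otherwise, $c$ and $C$ are positive constants depending only on
$n$ and $\D$. Let $d(\xi)$ be the symbol of $\D$, that is, $|\xi|^s$ or
$i\xi|\xi|^{s-1}$. Put $\nu(y)=1$ in the first case and $\nu(y)=-y/|y|$ in
the second, and let
$$K(y)=\kappa|y|^{s-n}\nu(y),\qquad W(y)=|y|^{-s}\nu(y).$$
These kernels have the Fourier transforms $\widehat K=d(\xi)|\xi|^{-2s}$,
which defines $\kappa$, and $\widehat W=c_0\,d(\xi)|\xi|^{-n}$, with a real
constant $c_0$.

Let $\E$ be the operator with symbol $d(\xi)|\xi|^{n-2s}$. Away from the
origin its kernel is smooth and homogeneous of degree $s-2n$. Hence
$|\E\zeta(y)|\le C_\zeta(1+|y|)^{s-2n}$ for $\zeta\in C_0^\infty$. For
$f\in L^p$, vector valued if $\D$ is, we define
$$\langle f,\zeta\rangle=\int_{\R^n}f\cdot\E\zeta\,dy .$$
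By Parseval's formula, for $u,\zeta\in C_0^\infty$,
\begin{equation}\label{parseval}
\langle\D u,\zeta\rangle=\int u\,(-\Delta)^{n/2}\zeta\,dy,\qquad
\int W(y-x)\cdot\E\zeta(y)\,dy=c_0\zeta(x).
\end{equation}

Fix a radial $\psi\in C_0^\infty(B_1)$ with $\psi(0)=\omega(2\pi)^{-n}$, so
that $\int_0^\infty|\tau\xi|^n\widehat\psi(\tau\xi)\frac{d\tau}\tau=1$ for
$\xi\ne0$. The functions $\Psi=\E\psi$ and $\eta=(-\Delta)^{n/2}\psi$ are
both bounded by $C(1+|y|)^{s-2n}$. For $u\in C_0^\infty$ let
$a_u(x,\tau)=\langle\D u,\psi(\frac{\cdot-x}\tau)\rangle$. Then
\begin{equation}\label{a}
a_u(x,\tau)=\tau^s\int\D u(x+\tau y)\cdot\Psi(y)\,dy
=\int u(x+\tau y)\eta(y)\,dy .
\end{equation}
Taking Fourier transforms, we get Calder\'on's reproducing formulas
\begin{equation}\label{calderon}
u(x)=\int_0^\infty a_u(x,\tau)\frac{d\tau}\tau,\qquad
K(y)=\int_0^\infty\tau^{s-n}\Psi\Big(\frac y\tau\Big)\frac{d\tau}\tau .
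\end{equation}

By a \emph{cube of generation} $k\in\mathbb Z$ we mean a set
$$Q=4^{-k}\big(j+[0,3)^n\big),\qquad j\in\mathbb Z^n .$$
Each point lies in $3^n$ cubes of each generation, and each open ball of
radius $4^{-k}$ lies in a cube of generation $k$. Since $4j\equiv j\pmod3$,
two cubes with the same residue of $j$ modulo $3$ are nested or disjoint,
whatever their generations.

Let $\mathcal A(Q)$ be the set of $\zeta\in C_0^\infty$ which are supported
in $Q$ and satisfy $|\partial^\alpha\zeta|\le4^{k|\alpha|}$ for
$|\alpha|\le2n$. We define
$$c_Q(f)=\sup_{\zeta\in\mathcal A(Q)}|\langle f,\zeta\rangle|,\qquad
[f]=\Big(\sum_Qc_Q(f)^m\Big)^{1/m},$$
where the sum runs over the cubes of all generations. The next lemma is a
Besov space estimate of a standard type (compare \cite{FJ}).

\begin{lem}\label{l21}
For $f\in L^p$ we have $[f]\le C\|f\|_p$. If $p<2$, then also
$$[f]^2\le C\int|f(y)|^2|y-x|^{2s-n}dy\qquad\text{for every }x\in\R^n.$$
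\end{lem}

\begin{proof}
Let $f=\sum_lP_lf$ be a Littlewood-Paley decomposition, with $P_l$ localized
at frequencies of size $4^l$, and put $b_l=4^{l(n/m-s)}\|P_lf\|_m$. If
$p\ge2$, then $\sum b_l^m=\sum\|P_lf\|_p^p\le C\|f\|_p^p$, by interpolation
between the exponents $2$ and $\infty$. If $p<2$, then $0<s-\frac n2<\frac n2$
and
$$\sum_lb_l^2\le C\int|\xi|^{n-2s}|\widehat f(\xi)|^2d\xi .$$
This integral is at most $C\|f\|_p^2$ by the Hardy-Littlewood-Sobolev
inequality. It is at most $C\int|f|^2|y-x|^{2s-n}dy$ by the dual form of the
fractional Hardy inequality. So in all cases it suffices to show that
$[f]^m\le C\sum b_l^m$.

The function $g_l=\E^*P_lf$ satisfies
$$\|g_l\|_m+4^{2nl}\|\Delta^{-n}g_l\|_m\le C4^{ln(1-1/m)}b_l .$$
If $Q$ has generation $k$ and $\zeta\in\mathcal A(Q)$, then
$\langle f,\zeta\rangle=\sum_l\int g_l\zeta$ and
$\int g_l\zeta=\int\Delta^{-n}g_l\,\Delta^n\zeta$. We apply H\"older's
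inequality on $Q$, to the first form for $l\le k$ and to the second for
$l>k$. This gives
$$\Big(\sum_{Q\text{ of generation }k}c_Q(f)^m\Big)^{1/m}\le
C\sum_l4^{(l-k)n(1-1/m)}\min\{1,4^{-2n(l-k)}\}\,b_l .$$
The right side is the convolution of $(b_l)$ with a summable sequence, and
the lemma follows.
\end{proof}

\section{Blow up analysis}

In this section $X\subset C_0^\infty(\R^n)$. We fix $u\in X$ with
$\|\D u\|_p=1$ and a point $x$ with $u(x)>0$. We put $t=\beta u(x)^q$, take
$L$ as in (\ref{L}), and set
$$r_0=Le^{-t/n},\qquad T=\frac{\omega t}n=\omega\log\frac L{r_0},\qquad
U=T^{1/p}u .$$
Let $f(y)=\D U(x+y)$ and $a(\tau)=a_U(x,\tau)$. By the definition of $\beta$,
\begin{equation}\label{norm}
\|f\|_p^p=T,\qquad U(x)=\kappa T .
\end{equation}
For $0<r\le L$ we compare $f$ with $g_0=W\mathbf 1_{\{r<|y|<L\}}$. We write
$$f-g_0=h_1+h_2,\qquad h_1=(f-g_0)\mathbf 1_{\{|f-g_0|>|g_0|\}},$$
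so that $|h_2|\le|g_0|$ and $|f|\le2|g_0|+|h_1|$, and we put
$$\mathcal N(r)=\int|h_1|^pdy+\int|h_2|^2|y|^{2s-n}dy .$$
As in Moser's proof \cite{M}, near equality in H\"older's inequality forces
closeness to the logarithmic profile. We need this in the following form.

\begin{lem}\label{l31}
For $0<r\le L$,
$$c\,\mathcal N(r)\le\frac\omega q\log\frac{r_0}r
+\frac1\kappa\int_0^ra(\tau)\frac{d\tau}\tau+C .$$
\end{lem}

\begin{proof}
Let $J_0=|g_0|^{p-2}g_0=\kappa^{-1}K\mathbf 1_{\{r<|y|<L\}}$. We use the
elementary inequality
$$|g+h|^p\ge|g|^p+p|g|^{p-2}g\cdot h+c(|g|+|h|)^{p-2}|h|^2$$
with $g=g_0$ and $h=f-g_0$. Since $|g_0|^{p-2}=|y|^{2s-n}$ on the annulus,
integration gives
\begin{equation}\label{convex}
c\,\mathcal N(r)\le\frac Tp+\frac\omega q\log\frac Lr-\int f\cdot J_0\,dy .
\end{equation}
Put $J(y)=\kappa^{-1}\int_r^L\tau^{s-n}\Psi(y/\tau)\frac{d\tau}\tau$. By
(\ref{a}), (\ref{calderon}) and (\ref{norm}),
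\begin{equation}\label{split}
\kappa T=\int_0^ra\frac{d\tau}\tau+\kappa\int f\cdot J\,dy
+\int_L^\infty a\frac{d\tau}\tau .
\end{equation}
The decay of $\Psi$ and the formula for $K$ in (\ref{calderon}) yield
$$|J-J_0|\le C\begin{cases}
r^{s-n},&|y|\le r,\\
r^n|y|^{s-2n}+L^{s-n},&r<|y|<L,\\
L^n|y|^{s-2n},&|y|\ge L.\end{cases}$$
Hence $\|J-J_0\|_q\le C$ and $\int|g_0||J-J_0|\le C$, and so
\begin{equation}\label{err}
\int|f||J-J_0|\,dy\le C(1+\|h_1\|_p).
\end{equation}

We claim that also
\begin{equation}\label{tail}
\int_L^\infty|a(\tau)|\frac{d\tau}\tau\le C(1+\|h_1\|_p).
\end{equation}
If $L^n=t\|u\|_p^p$, then $\|U\|_p=CL^s$. The second formula in (\ref{a})
gives $|a(\tau)|\le C\tau^{-s}\|U\|_p$, and (\ref{tail}) follows.

Suppose now that $L^n=|E|$, where $E=\{u\ne0\}$. The integral of $|f|$ over
any set of measure $L^n$ is at most $CL^{n-s}(1+\|h_1\|_p)$. The two formulas
in (\ref{a}) therefore give
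$$\int_E|a_U(y,\tau)|dy\le C\tau^sL^{n-s}(1+\|h_1\|_p),\qquad
|a_U(y,\tau)|\le C\tau^{-n}\|U\|_1 .$$
We insert the first bound for $\tau<bL$ and the second for $\tau>bL$ in
(\ref{calderon}), and obtain
$$\|U\|_1\le Cb^sL^n(1+\|h_1\|_p)+Cb^{-n}\|U\|_1 .$$
Taking for $b$ a large constant, we get $\|U\|_1\le CL^n(1+\|h_1\|_p)$. With
the second bound, this proves (\ref{tail}).

We now substitute (\ref{split}), (\ref{err}) and (\ref{tail}) into
(\ref{convex}), and use $\omega\log\frac Lr-T=\omega\log\frac{r_0}r$. The
term $C\|h_1\|_p$ is absorbed in the left side because $p>1$.
\end{proof}

Let $M\ge1$. We call a cube $Q$ \emph{$M$-marked} if there are $v\in X$,
$h\in L^p$ and a function $\sigma$ such that
\begin{equation}\label{mark1}
\langle\D v,\zeta\rangle=\int\sigma\zeta\,dy+\langle h,\zeta\rangle
\qquad\text{for all }\zeta\in C_0^\infty,
\end{equation}
and
\begin{equation}\label{mark2}
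c_Q(\D v)>1,\qquad\|\sigma\|_1\le M,\qquad
\|\sigma\|_\infty\le\frac M{|Q|},\qquad[h]\le M .
\end{equation}
This notion depends only on $X$ and $M$, and an $M$-marked cube is
$M'$-marked for every $M'\ge M$.

\begin{lem}\label{l32}
There are constants $t_0,C_0\ge1$ such that, if $t\ge t_0$, then for some
$z\ge2$ the point $x$ lies in a $C_0z^3$-marked cube $Q$ with
$e^tL^{-n}\le Ce^{-nz}|Q|^{-1}$.
\end{lem}

\begin{proof}
Let $\gamma\ge1$ be a constant, $t_0=n\gamma$ and $r_1=e^\gamma r_0$. Then
$r_1\le L$. Since $\mathcal N(r_1)\ge0$, Lemma \ref{l31} allows us to fix
$\gamma$ so large that
$$\int_0^{r_1}a(\tau)\frac{d\tau}\tau\ge1 .$$
Put $z(\tau)=2+\log(r_1/\tau)$. As
$\int_0^{r_1}z(\tau)^{-2}\frac{d\tau}\tau=\frac12$, the set
$$\{\tau\in(0,r_1]:\ |a(\tau)|\ge z(\tau)^{-2}\}$$
is not empty. It is compact, because $a$ is continuous and
$|a(\tau)|\le C\tau^s\|f\|_\infty$. Let $r$ be its smallest element, and let
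$z=z(r)$. Then $\int_0^r|a|\frac{d\tau}\tau\le\frac12$, so Lemma \ref{l31}
gives
\begin{equation}\label{stop}
\mathcal N(r)\le Cz,\qquad\text{while}\quad|a(r)|\ge z^{-2}.
\end{equation}

Choose $k$ with $4^{-k-1}<r\le4^{-k}$ and a cube $Q\supset B_r(x)$ of
generation $k$. Then
$$e^tL^{-n}=r_0^{-n}=e^{n(\gamma+2-z)}r^{-n}\le Ce^{-nz}|Q|^{-1}.$$
Since $c\,\psi(\frac{\cdot-x}r)\in\mathcal A(Q)$, we have
$c_Q(\D U)\ge cz^{-2}$.

Fix $\phi\in C_0^\infty(B_{1/2})$ with $\int\phi=1$. Put
$\phi_r=r^{-n}\phi(\cdot/r)$ and $g=W*(\phi_r-\phi_L)$. The function
$W*\phi-W\mathbf 1_{\{|y|>1\}}$ is bounded by $C(1+|y|)^{-s-1}$, so it lies
in $L^p$. By scaling, $\|g-g_0\|_p\le C$. By (\ref{parseval}), the identity
(\ref{mark1}) holds for $v=U$ with
$$\sigma=c_0(\phi_r-\phi_L)(\cdot-x),\qquad h=(h_1+h_2+g_0-g)(\cdot-x).$$
Clearly $\|\sigma\|_1\le C$ and $\|\sigma\|_\infty\le C/|Q|$. Moreover
$[h]\le Cz$, by (\ref{stop}) and Lemma \ref{l21}. For the term $h_2$ we use
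here the weighted estimate if $p<2$, and the inequality
$|h_2|^p\le|h_2|^2|y|^{2s-n}$ if $p\ge2$. Multiplying $U$, $\sigma$ and $h$
by a large constant times $z^2$, we obtain (\ref{mark2}) with $M=C_0z^3$.
\end{proof}

\section{The proof of Proposition \ref{p1}}

It remains to count the marked cubes. The last step of the count is the
well-known trace bound for the rank of a matrix with a large diagonal; see
for instance \cite{Al}.

\begin{lem}\label{l41}
The number of $M$-marked cubes is at most $CM^{2m}N^{m/2}$.
\end{lem}

\begin{proof}
Let $\lambda=\lceil C_1M^m\rceil$, with a large constant $C_1$. We divide the
cubes into $3^{n+1}\lambda$ classes, according to $j$ modulo $3$ and $k$
modulo $3\lambda$. It suffices to show that a finite family $\mathcal F$ of
$M$-marked cubes from one class has at most $CM^mN^{m/2}$ elements.

Ordered by inclusion, $\mathcal F$ is a forest: the children of $Q$ are the
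maximal cubes of $\mathcal F$ strictly contained in $Q$. A forest has fewer
edges than vertices. Hence the family $\mathcal G$ of the cubes with at most
one child satisfies $\Lambda:=\#\mathcal G\ge\frac12\#\mathcal F$. For
$Q\in\mathcal G$ let $v_Q,\sigma_Q,h_Q$ be as in (\ref{mark1}) and
(\ref{mark2}), and choose $\psi_Q\in\mathcal A(Q)$ with
$|\langle\D v_Q,\psi_Q\rangle|\ge1$.

We first make the test functions disjoint. If $Q$ has no child, put
$\zeta_Q=\psi_Q$. Otherwise let $k$ be the generation of $Q$, let $Q'$ be its
child, and let $y$ be the centre of $Q'$. Fix $\chi\in C_0^\infty(B_1)$ with
$0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. For $k+\lambda<l\le k+2\lambda$ put
$\chi_l=\chi(4^l(\cdot-y))$, and let $R_l\supset B_{4^{-l}}(y)$ be a cube of
generation $l$. The generation of $Q'$ is at least $k+3\lambda$, so
$\chi_l=1$ on $Q'$ if $C_1$ is large. Also
$c\,\psi_Q\chi_l\in\mathcal A(R_l)$.

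Since $[h_Q]\le M$, one of these $\lambda$ values of $l$ satisfies
$c_{R_l}(h_Q)\le M\lambda^{-1/m}$. For this $l$,
$$|\langle\D v_Q,\psi_Q\chi_l\rangle|\le
\|\sigma_Q\|_\infty|R_l|+Cc_{R_l}(h_Q)\le
M4^{-n\lambda}+CM\lambda^{-1/m}\le\frac12,$$
if $C_1$ is large. We put $\zeta_Q=\psi_Q(1-\chi_l)$ and $R(Q)=R_l$.

In both cases we have
\begin{equation}\label{diag}
|\langle\D v_Q,\zeta_Q\rangle|\ge\frac12 .
\end{equation}
The function $\zeta_Q$ vanishes outside $Q$ and on the child of $Q$.
Therefore $\sum_{Q\in\mathcal G}|\zeta_Q|\le1$. Furthermore, a given cube $R$
equals $R(Q)$ for at most $2^n$ cubes $Q$. Indeed, the generation of $R$
determines that of $Q$, and $Q$ meets the smaller cube $R$.

Consider now the linear map
$$\Theta:X\to\R^{\mathcal G},\qquad
\Theta v=\big(\langle\D v,\zeta_P\rangle\big)_{P\in\mathcal G}.$$
By (\ref{mark1}),
$$|\langle\D v_Q,\zeta_P\rangle|\le
\int|\sigma_Q||\zeta_P|\,dy+c_P(h_Q)+Cc_{R(P)}(h_Q),$$
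where the last term is absent if $P$ has no child. It follows that
$$\|\Theta v_Q\|_{\ell^m}\le\|\sigma_Q\|_1+C[h_Q]\le CM,\qquad
\|\Theta v_Q\|_{\ell^2}\le CM\Lambda^{\frac12-\frac1m}.$$
Let $\Pi$ be the orthogonal projection onto $\Theta X$, and let $e_Q$ be the
coordinate vectors. By (\ref{diag}),
$\frac12\le\|\Theta v_Q\|_{\ell^2}\|\Pi e_Q\|_{\ell^2}$. Hence
$$N\ge\operatorname{Tr}\Pi=\sum_{Q\in\mathcal G}\|\Pi e_Q\|_{\ell^2}^2
\ge cM^{-2}\Lambda^{2/m},$$
that is, $\Lambda\le CM^mN^{m/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Let $\mathcal M_i$ be the family of the $C_0i^3$-marked cubes. Lemma
\ref{l41} bounds its cardinality. Given $u$ and $x$, we apply Lemma \ref{l32}
to $u$ or $-u$ and take $i=\lceil z\rceil$.
\end{proof}

For the small values of $u$ we use a theorem of Lewis \cite{Le}. It states
that an $N$-dimensional subspace $Y$ of $L^p(\mu)$ has a basis
$u_1,\dots,u_N$ with $\int w^{p-2}u_iu_j\,d\mu=\delta_{ij}$, where
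$w=(\sum u_i^2)^{1/2}$. We recall its standard consequence.

\begin{lem}\label{l42}
$\displaystyle\int\sup_{u\in Y,\ \|u\|_{L^p(\mu)}\le1}|u(x)|^p\,d\mu(x)
\le N^{m/2}$.
\end{lem}

\begin{proof}
We have $\int w^pd\mu=N$. Let $u=\sum\xi_iu_i$ have norm at most $1$. Then
$|u|\le|\xi|w$ and $|\xi|^2=\int w^{p-2}u^2d\mu$. If $p\ge2$, H\"older's
inequality gives $|\xi|^2\le N^{1-2/p}$. If $p<2$, we get
$|\xi|^2\le|\xi|^{2-p}\int|u|^pd\mu$, so $|\xi|\le1$. In both cases
$|u|^p\le N^{m/2-1}w^p$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{t1} and \ref{t2}]
We approximate a basis of $X$, in norm and almost everywhere, by functions in
$C_0^\infty(\R^n)$, or in $C_0^\infty(\Omega)$ for (\ref{bounded}). Each
integrand is at most the lower limit of the approximating ones. By Fatou's
lemma we may therefore assume that $X$ consists of such functions.

For $0<\delta\le n$ put
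$$F_\delta=\sum_{i\ge2}e^{-\delta i}\sum_{Q\in\mathcal M_i}
|Q|^{-\delta/n}\mathbf 1_Q .$$
By Proposition \ref{p1}, $\int F_n\,dx\le CN^{m/2}$. For $\mu$ as in b) we
have likewise $\int F_\delta\,d\mu\le C_\delta N^{m/2}$.

Let $u\in X$, $\|\D u\|_p=1$ and $t=\beta|u(x)|^q$. If $t\le t_0$, then
$\Phi(t)\le Ct^{p-1}\le C|u(x)|^p$. If $t\ge t_0$, we use Proposition
\ref{p1} with the first choice of $L$. Together,
$$\frac{\Phi(\beta|u(x)|^q)}{(1+|u(x)|^q)\|u\|_p^p}\le
C\frac{|u(x)|^p}{\|u\|_p^p}+CF_n(x).$$
With Lemma \ref{l42}, this proves (\ref{exact}). The second choice of $L$
gives $e^t\le e^{t_0}+C|\Omega|F_n(x)$, which proves (\ref{bounded}).

Next, for $0<\theta<1$ and $t\ge0$ we have
\begin{equation}\label{elem}
(\theta^{1-p}-1)\,\Phi(\theta t)\le C\frac{\Phi(t)}{1+t}.
\end{equation}
For $t\le1$ this follows from $\Phi(\theta t)\le\theta^{p-1}\Phi(t)$. For
$t\ge1$ we have $\Phi(t)\ge ce^t$. We then use
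$\Phi(\theta t)\le(2\theta)^{p-1}e^{t/2}$ if $\theta\le\frac12$, and
$(1-\theta)e^{\theta t}\le e^t/t$ if $\theta\ge\frac12$.

Let $u\ne0$ and $\|\D u\|_p^p+\|u\|_p^p\le1$. Put $v=u/\|\D u\|_p$ and
$\theta=\|\D u\|_p^q$. Then $\|v\|_p^p\le\theta^{1-p}-1$, and (\ref{elem})
gives
\begin{equation}\label{compare}
\Phi(\beta|u|^q)\le C\frac{\Phi(\beta|v|^q)}{(1+|v|^q)\|v\|_p^p}.
\end{equation}
Thus (\ref{exact}) implies (\ref{full}). Taking $\D=\nabla$ and extending
functions by zero, we obtain the upper bound in Theorem \ref{t1}.

Finally we prove b). For the same $u$, Proposition \ref{p1} and
(\ref{compare}) give
\begin{equation}\label{frost}
\Phi\big(\tfrac\delta n\beta|u|^q\big)\le C|u|^p+CF_\delta .
\end{equation}
Since $\int(1+|x-y|/\tau)^{s-2n}d\mu(x)\le C\tau^\delta$, Jensen's inequality
in (\ref{a}) yields
$$\int|a_u(x,\tau)|^pd\mu(x)\le
C\min\{\tau^\delta\|\D u\|_p^p,\ \tau^{\delta-n}\|u\|_p^p\}.$$
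By (\ref{calderon}), $\|u\|_{L^p(\mu)}\le C_\delta$. Now b) follows from
(\ref{frost}) and Lemma \ref{l42}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
For $\D=(-\Delta)^{n/4}$ we have $p=q=m=2$, $\kappa=(2\pi)^{-n/2}$ and
$\Phi(t)=e^t-1$. So (\ref{orth}) is (\ref{full}) for the span of the $u_j$.
The second assertion is (\ref{bounded}) for $n=2$ and $\D=\nabla$.

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of
$A^{-1/2}VA^{-1/2}$. Then $\sum_{j\le N}\lambda_j=\int V\rho\,dx$, where
$\rho=\sum_{j\le N}u_j^2$ for a system as in (\ref{orth}). Put
$\ell(V)=V\log V-V+1$ for $V\ge1$, and $\ell(V)=0$ otherwise. Young's
inequality $\beta V\rho\le\ell(V)+e^{\beta\rho}-1$ gives
$$\sum_{j\le N}(\lambda_j-C)\le\frac1\beta\int\ell(V)\,dx
\qquad\text{for every }N.$$
Integration in $\xi$ shows that the right side equals that of (\ref{trace}).
\end{proof}

\section{The test space 1}

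In this section we prove that $S_N(\Omega)\ge c_\Omega N^{n/2}$. We
approximate a truncated logarithm by a short trigonometric sum, all of whose
translates lie in one space of small dimension. The sum is found by Maurey's
empirical method \cite{P}. It rests on the following consequence of
Hoeffding's inequality: if $Z_1,\dots,Z_N$ are independent copies of a random
variable with $|Z|\le B$, then
\begin{equation}\label{hoeff}
\mathbb E\Big|\frac1N\sum_iZ_i-\mathbb EZ\Big|^p\le C_p(BN^{-1/2})^p .
\end{equation}

After a translation, $B_{3\varrho}\subset\Omega$ for some $0<\varrho\le1$.
The constants in this section may depend on $\varrho$. Let $\xi$ be a random
vector with a smooth radial density supported in $\{1\le|\xi|\le2\}$, and put
$\varphi(x)=\mathbb E\cos(\xi\cdot x)$. This is a radial Schwartz function
with $|\varphi|\le\varphi(0)=1$. For large $N$ let
$$R=\sqrt N,\qquad G(x)=\int_1^R\varphi(\tau x)\frac{d\tau}\tau .$$
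Then $G(0)=\log R$ and $|G(x)|\le C+\log^+(1/|x|)$. Moreover
$|\nabla G(x)|=|\varphi(Rx)-\varphi(x)|/|x|\le2/|x|$. The numerator is at
most $CR|x|$ for $|x|\le1/R$, at most $1+C/(R|x|)$ for $1/R\le|x|\le1$, and
at most $C/|x|$ for $|x|\ge1$. Hence
$$\int_{\R^n}|\nabla G|^ndx\le\omega\log R+C .$$

Take copies $\xi_i$ of $\xi$ and variables $\tau_i$ uniformly distributed on
$[1,R]$, all independent, and put
$$G_N(x)=\frac1N\sum_{i=1}^N\frac{R-1}{\tau_i}\cos(\tau_i\xi_i\cdot x),\qquad
w=1+|G_N-G|+|\nabla(G_N-G)| .$$
The summands have mean $G$, and they and their gradients are bounded by $2R$.
By (\ref{hoeff}), $\mathbb E\,w(x)^n\le C$ for every $x$. We can therefore
fix a sample for which
$$w(0)+\int_{B_{4\varrho}}\big(|x|^{1-n}w+w^n\big)dx\le C .$$

Let $\chi\in C_0^\infty(B_{3\varrho})$, with $0\le\chi\le1$ and $\chi=1$ on
$B_{2\varrho}$. Let $X$ be spanned by the $2N$ functions
$\chi\cos(\tau_i\xi_i\cdot x)$ and $\chi\sin(\tau_i\xi_i\cdot x)$. It
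contains $u_y=\chi\,G_N(\cdot-y)$ for every $y$. For $y\in B_\varrho$ the
function $G(\cdot-y)$ is bounded by $C$ on the support of $\nabla\chi$, so
$$|u_y|\le(|G|+w)(\cdot-y),\qquad|\nabla u_y|\le(|\nabla G|+Cw)(\cdot-y).$$
Using $(a+b)^n\le a^n+C(a^{n-1}b+b^n)$, we get
$$\|u_y\|_{H^{1,n}}^n\le\omega\log R+C,\qquad u_y(y)=G_N(0)\ge\log R-C .$$
Consequently,
$$\alpha_n\Big(\frac{u_y(y)}{\|u_y\|_{H^{1,n}}}\Big)^{\frac n{n-1}}
\ge n\log R-C\qquad\text{for every }y\in B_\varrho .$$
Thus $S_{2N}(\Omega)\ge cR^n=cN^{n/2}$ for large $N$. Since $S_N(\Omega)$ is
positive and nondecreasing in $N$, the proof of Theorem \ref{t1} is complete.

\section{The test space 2}

In this section we construct spaces of dimension at most $2N$ for which the
left side of (\ref{full}) is at least $cN^{m/2}$. By (\ref{compare}), the
same then holds for (\ref{exact}).

If $p\le2$, it suffices to take the span of $N$ translates, with disjoint
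supports, of a fixed nonzero function in $C_0^\infty(\R^n)$.

Let $p>2$, and define $R$ by $R^n=N^{p/2}$. With $\varphi$ and $\xi_i$ as in
section 5, put
$$\varphi_N(x)=\frac1N\sum_{i=1}^N\cos(\xi_i\cdot x).$$
We apply (\ref{hoeff}) to the derivatives of order at most $n$, and find
$$\mathbb E\,\|\varphi_N-\varphi\|^p_{W^{n,p}(B_{3R})}\le CR^nN^{-p/2}=C .$$
Fix a sample with $\|\varphi_N\|_{W^{n,p}(B_{3R})}\le C$, and take
$\chi\in C_0^\infty(B_2)$ with $\chi=1$ on $B_1$. The functions
$$u_y=\chi(\cdot/R)\,\varphi_N(\cdot-y),\qquad y\in B_R,$$
lie in one space of dimension at most $2N$. They satisfy $u_y(y)=1$ and
$$\|\D u_y\|_p+\|u_y\|_p\le C\|u_y\|_{W^{n,p}(\R^n)}\le C .$$
So the integrand of (\ref{full}) is at least $c$ on $B_R$, and the integral
is at least $cN^{p/2}$. This completes the proof of Theorem \ref{t2}.

\end{document}
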